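\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}

\title{Vacuum formation in finite time for a model\\ of multi-phase flow and for the Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the one-dimensional flow of an inviscid fluid whose pressure depends on a quantity carried by the particles: the vapor fraction in an isothermal model of multi-phase flow, or the entropy of a polytropic gas. We prove that a vacuum can form in finite time from continuous initial data that are arbitrarily close to a constant state. Up to that time the solution has no shocks, its velocity stays arbitrarily small, and it is the only entropic solution with bounded pressure. The proof takes the space variable as evolution variable and exploits the interaction of compression waves with a sequence of weak layers.
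\end{abstract}

\section{Introduction}

We study two models for the one-dimensional flow of an inviscid fluid, in Lagrangian coordinates. The first one describes an isothermal fluid where liquid and vapor coexist:
\begin{equation}\label{eq:phase}
v_t-u_x=0\,,\qquad u_t+p_x=0\,,\qquad \lambda_t=0\,,\qquad p=\frac{a^2(\lambda)}{v}\,.
\end{equation}
Here $v>0$ is the specific volume, $u$ the velocity, $\lambda\in[0,1]$ the mass fraction of vapor and $a$ a positive $C^1$ function. The second one is the Euler system for a polytropic gas with adiabatic exponent $\gamma>1$ and entropy $s$:
\begin{equation}\label{eq:euler}
v_t-u_x=0\,,\qquad u_t+p_x=0\,,\qquad \bigl(\tfrac12u^2+E\bigr)_t+(pu)_x=0\,,
\end{equation}
where $p=e^sv^{-\gamma}$ and $E=pv/(\gamma-1)$. We write $z$ for either $\lambda$ or $s$, and $U=(v,u,z)$. The state space $\Omega$ is defined by $v>0$, together with $\lambda\in[0,1]$ for \eqref{eq:phase}. The vacuum corresponds to $v=+\infty$; there, strict hyperbolicity is lost.

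System \eqref{eq:phase} comes from a model of Fan \cite{Fan}. For constant $\lambda$, Nishida \cite{Nishida} proved that every datum of bounded variation away from the vacuum has a global solution with the same two properties. Amadori and Corli \cite{AC} allowed $\lambda$ to vary, under a condition linking its total variation to those of $u$ and $\log p$. Amadori, Baiti, Corli and Dal Santo \cite{ABCD} treated a single phase interface of arbitrary strength, and then two interfaces \cite{drop,bubble}. In all these results the solution remains in a compact subset of $\Omega$. In \cite{ABCD} it is asked whether solutions always exist globally or may instead blow up in finite time.

For gas dynamics, a basic form of this question is whether a vacuum can appear when it is initially absent. It does appear at once in Riemann problems with a large jump in the velocity. For solutions without discontinuities, the known results go in the opposite direction. Liu and Smoller \cite{LS} and Lin \cite{Lin} showed that interacting rarefactions of an isentropic gas do not reach the vacuum in finite time. Chen, Pan and Zhu \cite{CPZ} and Chen \cite{Chen1,Chen2} proved lower bounds on the density for classical solutions of \eqref{eq:euler} with large data; the optimal one is of order $(1+t)^{-1}$. Such bounds, as well as the upper bounds in \cite{CYZ}, assume that the entropy has finite total variation. On the other hand, for genuinely nonlinear systems of two equations, Glimm and Lax \cite{GL} showed that data of small oscillation give solutions of small oscillation, whatever their total variation.

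In this paper we prove that, for both \eqref{eq:phase} and \eqref{eq:euler}, {\em a vacuum can form in finite time, without shocks, from continuous data of arbitrarily small oscillation}. The result is stated in Theorem \ref{thm:main} and holds for every $\gamma>1$. We know of no earlier shock-free solution of either system that reaches the vacuum in finite time. The initial velocity and pressure are Lipschitz continuous and have small total variation. The third component is continuous but has infinite variation near one point; so the question of \cite{ABCD}, which is posed for $BV$ data with one interface, is not decided here.

The proof rests on three facts:
\begin{itemize}
\item[-] a train of weak layers can turn a compression wave into a wave that {\em lowers} the pressure;
\item[-] a weak resonant layer can amplify a focusing compression, by an effect of fourth order in the contrast of the layer;
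\item[-] a sufficiently small focusing compression can be sent behind any given classical solution without breaking it.
\end{itemize}
By the first two, a fixed relative drop in the pressure can be triggered by an arbitrarily small wave. By the third, such drops can be repeated infinitely many times at the same particle.

Several ingredients have a history. The idea of concentrating a plane wave by layers of decreasing thickness goes back to Zababakhin's work on strong shocks \cite{Zab}, see also \cite{KKR}. Resonant layers accumulating at a point were used for linear waves by Castro and Zuazua \cite{CZ}. The exponential form of the transmission through many weak layers is known in geophysics as the O'Doherty--Anstey formula \cite{OA}. We use $x$ as evolution variable as Temple and Young do in \cite{TY}, and we control derivatives by Riccati equations as in Lax \cite{Lax}.

The paper is organized as follows. Section \ref{sec:main} contains the main result. In Section \ref{sec:side} we write the equations along characteristics, and in Section \ref{sec:app} we describe the approximate solutions. The interactions of waves with layers are studied in Section \ref{sec:int}. In Section \ref{sec:conv} we pass to the limit, prove the theorem and compare it with earlier results. Uniqueness is proved in the Appendix.

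\section{Main Result}\label{sec:main}

We consider initial data $U(0,x)=U_o(x)=(v_o,u_o,z_o)(x)$ and denote by $p_o$ the initial pressure. For \eqref{eq:phase} we set $E=-a^2(\lambda)\log v$. By an {\em entropic solution} we mean a distributional solution valued in $\Omega$, with $v$, $u^2$, $E$, $z$ locally integrable up to $t=0$, which satisfies
\begin{equation}\label{eq:entropy}
\bigl(\tfrac12u^2+E\bigr)_t+(pu)_x\le0\quad\hbox{for \eqref{eq:phase}}\,,\qquad s_t\ge0\quad\hbox{for \eqref{eq:euler}}\,.
\end{equation}
As usual, the initial data are included in the weak form of the equations and of \eqref{eq:entropy}.

\begin{theorem}\label{thm:main}
Consider either \eqref{eq:phase} or \eqref{eq:euler}. Let $\bar U=(\bar v,\bar u,\bar z)\in\Omega$ be a constant state with pressure $\bar p$; in the case of \eqref{eq:phase} assume $a'(\bar z)\ne0$. For every $\eps>0$ and $T>0$ there exist continuous initial data, with $u_o$, $p_o$ Lipschitz continuous and $z_o$ of class $C^1$ for $x\ne0$, such that
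\begin{equation}\label{eq:small}
\sup_{\R}|U_o-\bar U|\le\eps\,,\qquad \tv(u_o)+\tv(p_o)\le\eps\,,
\end{equation}
and a continuous entropic solution in $[0,T)\times\R$ with the following properties.
\begin{enumerate}[(i)]
\item For every $T'<T$, in $[0,T']\times\R$ the solution is valued in a compact subset of $\Omega$, the functions $u$, $p$ are Lipschitz continuous, and $z=z_o$.
\item We have $|u-\bar u|\le\eps$ and $p\le\bar p+\eps$ in $[0,T)\times\R$.
\item A vacuum forms at time $T$:
\[
\lim_{t\to T-}p(t,0)=0\,,\qquad \lim_{t\to T-}v(t,0)=+\infty\,.
\]
\item Every entropic solution with the same data and bounded pressure, defined in $(0,T')\times\R$ for some $T'\le T$, coincides with this one.
\end{enumerate}
\end{theorem}

No lower bound on the pressure is required of the competing solutions in {\em (iv)}. Hence the vacuum cannot be avoided by choosing another solution with bounded pressure.

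By {\em (i)}, for $t<T$ the change to Eulerian coordinates is locally bi-Lipschitz. We thus obtain a bounded solution of the Euler equations in their usual form, whose density tends to zero along a particle path. As a plane wave, it solves the Euler equations in any space dimension.

\section{The sideways problem}\label{sec:side}

In the absence of shocks we have $z=z_o(x)$, and only the first two equations matter. After a Galilean transformation and a linear change of units, we may assume $\bar u=0$, $\bar p=1$ and
\[
v=\gamma\, e^{4\beta}p^{-1/\gamma}.
\]
Here $\gamma=1$ and $e^{2\beta}=a(\lambda)/a(\bar z)$ for \eqref{eq:phase}, while $4\gamma\beta=s-\bar z$ for \eqref{eq:euler}. So we can prescribe a small function $\beta$ instead of $z_o$. If $\bar z$ is an endpoint of $[0,1]$ in \eqref{eq:phase}, only one sign of $\beta$ is allowed. We construct $\beta\ge0$; the proof for $\beta\le0$ is the same.

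We look for solutions with $\beta$, $p$ even and $u$ odd in $x$. Thus we work in $x\ge0$ and require $u=0$ at $x=0$. Set
\[
y=\int_0^xe^{2\beta}\,dx'\,,\qquad m=\frac{2\gamma}{\gamma+1}\in[1,2)\,,\qquad \sigma=p^{-1/m}\,,\qquad h=\int_1^pq^{-1/m}\,dq\,.
\]
Then $d\sigma/dh=-\sigma^m/m$, we have $\sigma=1$ at $h=0$, and the vacuum corresponds to $\sigma=+\infty$. From now on $\beta$ is a function of $y$ and points are written as $(y,t)$. The equations become
\begin{equation}\label{eq:side}
u_y+e^{2\beta}\sigma h_t=0\,,\qquad e^{2\beta}h_y+\sigma u_t=0\,.
\end{equation}
Let $D_\pm=\partial_y\pm\sigma\partial_t$. The integral curves of $D_-$ are the {\em incoming} characteristics, which approach $y=0$ as $t$ increases; those of $D_+$ are the {\em outgoing} ones. The functions
\[
R=\tfrac12\bigl(e^\beta h-e^{-\beta}u\bigr)\,,\qquad S=\tfrac12\bigl(e^\beta h+e^{-\beta}u\bigr)
\]
satisfy
\begin{equation}\label{eq:RS}
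D_-R=\beta'S\,,\qquad D_+S=\beta'R\,.
\end{equation}
We measure derivatives by $A=\frac1m\sigma^me^{-\beta}R_t$ and $B=\frac1m\sigma^me^{-\beta}S_t$. From \eqref{eq:side} we find
\begin{equation}\label{eq:sigma}
\sigma_t=-(A+B)\,,\quad D_-\sigma=2\sigma B\,,\quad D_+\sigma=-2\sigma A\,,\quad D_\pm u=\mp e^{2\beta}D_\pm h\,.
\end{equation}
By differentiating \eqref{eq:RS} in $t$ and using \eqref{eq:sigma} we get, with $\nu=2m-1\in[1,3)$,
\begin{equation}\label{eq:AB}
\begin{aligned}
D_-A&=-A^2+\nu AB+\beta'(B-A)\,,\\
D_+B&=B^2-\nu AB+\beta'(A-B)\,.
\end{aligned}
\end{equation}

System \eqref{eq:side} has the following symmetry. Let $\sigma_*=\sigma(h_*)$ and $d>0$. If $(\hat h,\hat u)(\hat y,\hat t)$ is a solution with coefficient $\hat\beta(\hat y)$, then so is
\begin{equation}\label{eq:scale}
h=h_*+\sigma_*^{1-m}\hat h\,,\quad u=\sigma_*^{1-m}\hat u\,,\qquad y=d\hat y\,,\quad t=t_*+\sigma_*d\,\hat t\,,
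\end{equation}
with coefficient $\hat\beta(y/d)$. Indeed $\sigma=\sigma_*\hat\sigma$. The quantities $yA$ and $yB$ are unchanged. Notice also that every constant pair $(h,u)$ is a solution, for any $\beta$.

We solve \eqref{eq:side} in the direction of increasing $y$. For smooth $\beta$ we use the classical theory of $C^1$ solutions, see \cite{LY}, in the following form.
\begin{itemize}
\item[(F1)] Let $C^1$ data be given on $\{y=y_a,\ t\le t_a\}$, constant for large negative $t$. There is a unique local $C^1$ solution in the domain of determinacy $\{y\ge y_a,\ t\le\tau(y)\}$. Here $\tau$ is the incoming characteristic through $(y_a,t_a)$; we call it the {\em edge}. The relations \eqref{eq:AB} hold along characteristics, and the solution continues as long as $A$, $B$ stay bounded.
\item[(F2)] Suppose that the solution exists up to $y=y_b$. The same is true if the data are prolonged in $C^1$ to a slightly larger half-line, or are slightly perturbed in $C^1$. The solution, its first derivatives and the edge depend continuously on the data.
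\end{itemize}

If the data vanish for $t\le t_f$, the solution vanishes below the line $t=t_f-(y-y_a)$, which we call the {\em front}. The region between the front and the edge is the {\em window}. We say that the solution is a {\em compression of width $\varphi$} at $y=Y$ if, on that line, $S=0$, $A>0$ behind the front up to the edge, $\sigma=1-\varphi$ on the edge, and for some constant $H$
\begin{equation}\label{eq:harnack}
A(Y,t')\le H\,A(Y,t)\qquad\hbox{whenever } t'\le t\,.
\end{equation}
By compactness, \eqref{eq:harnack} only needs to be checked near the front. If $\beta=0$ for $y\ge Y$, a compression continues as a simple wave: $S=B=0$ and, along each incoming characteristic, $\sigma$ is constant and
\begin{equation}\label{eq:simple}
A=\frac{A_Y}{1+(y-Y)A_Y}\le\frac1{y-Y}\,,
\end{equation}
where $A_Y$ is the value at $y=Y$. This preserves \eqref{eq:harnack} with the same $H$.

The next lemma shows that the sign of $A$ is preserved near the front.

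\begin{lemma}\label{lem:front}
Consider a $C^1$ solution for $y_a\le y\le y_b$ which vanishes ahead of a front, with $\frac12\le\sigma\le2$ and with $|A|$, $|B|$, $|\beta'|$, $y_b-y_a$ bounded by $L$. Label the incoming characteristics by their delay $\zeta$ behind the front at $y=y_a$, and let $A_a(\zeta)$ be the value of $A$ there. Assume that $B=0$ at $y=y_a$ and
\[
0<A_a(\zeta')\le HA_a(\zeta)\qquad\hbox{for } 0<\zeta'\le\zeta\le\zeta_1\,.
\]
Then there are $\zeta_0,C>0$, depending only on $L$ and $H$, such that along the characteristic $\zeta$
\[
C^{-1}A_a(\zeta)\le A\le CA_a(\zeta)\qquad\hbox{if }\zeta\le\min\{\zeta_0,\zeta_1\}\,.
\]
\end{lemma}

\begin{proof}
Since $|\sigma_t|\le2L$, the strip between the front and the characteristic $\zeta$ has thickness $O(\zeta)$. Let $M_A$, $M_B$ be the maxima of $|A|$, $|B|$ in it. An outgoing characteristic, followed backward, reaches the front or the line $y=y_a$ within a distance $O(\zeta)$, and there $B=0$. By \eqref{eq:AB} and Gronwall's inequality,
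\[
M_B\le C\zeta M_A\,,\qquad M_A\le C\bigl(HA_a(\zeta)+M_B\bigr)\,.
\]
For small $\zeta$ this gives $M_A\le CA_a(\zeta)$ and $M_B\le C\zeta A_a(\zeta)$. Along the characteristic $\zeta$ we then have $D_-A=O(1)A+O(\zeta)A_a(\zeta)$, whence the lower bound.
\end{proof}

\section{Approximate solutions}\label{sec:app}

In this section we prescribe data on the line $y=0$, of the form
\begin{equation}\label{eq:wall}
u(0,t)=0\,,\qquad h(0,t)=P(t)\qquad\hbox{for } t\le T_*\,,
\end{equation}
where $P$ is $C^1$, vanishes for $t\le0$ and is constant near $T_*$. We call $\sigma_*=\sigma(0,T_*)$ the {\em final value}. For $0<\eta\le10^{-3}$ we consider coefficients such that
\begin{equation}\label{eq:beta}
0\le\beta\le\eta\,,\qquad \int_y^{3y}|\beta'|\le\eta\quad\hbox{for every } y>0\,.
\end{equation}

An {\em $\eta$-block} consists of a number $Y>0$, a function $\beta\in C_c^\infty((0,Y))$ satisfying \eqref{eq:beta}, and data \eqref{eq:wall}, such that the solution exists up to $y=Y$, satisfies
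\begin{equation}\label{eq:block}
|\sigma-1|\le\eta\,,\qquad |u|\le\eta\,,\qquad y|B|\le\eta\,,
\end{equation}
and is a compression at $y=Y$. The width of this compression is the {\em width} of the block. In physical time, the compression comes in from $y=Y$, crosses the layers described by $\beta$, and changes $\sigma$ at $y=0$ from $1$ to $\sigma_*$.

\begin{proposition}\label{prop:block}
For every $\eta\in(0,10^{-3}]$ there is $c(\eta)>0$ such that there exist $\eta$-blocks with final value $1+c(\eta)$ and arbitrarily small width.
\end{proposition}

Now fix $\eta\in(0,10^{-3}]$. A {\em configuration} consists of a function $\beta\in C_c^\infty((0,1))$ satisfying \eqref{eq:beta} and data \eqref{eq:wall} with $\sigma_*\ge1$, such that the solution exists in $\D=\{0\le y\le3,\ t\le\tau(y)\}$ and
\begin{equation}\label{eq:conf}
\sup_{\D}\max\bigl\{1-\sigma,\ |u|,\ y|B|\bigr\}<\eta\,.
\end{equation}

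\begin{proposition}\label{prop:attach}
Let a configuration be given, and let $0<\eta'\le\eta/2$, $\delta>0$. There exist $y_*\in(0,\delta)$ and a new configuration, marked by a tilde, such that:
\begin{enumerate}[(a)]
\item $\tilde\beta-\beta$ is supported in $(0,y_*)$, where $\beta=0$, and is bounded by $\eta'$;
\item $\tilde P$ extends $P$, $\tilde\sigma_*=(1+c(\eta'))\sigma_*$, and $\tilde\sigma(0,t)\ge\sigma_*/2$ for $T_*\le t\le\tilde T_*$;
\item $\tau<\tilde\tau<\tau+\delta$, and $\sigma,u,A,B$ change by at most $\delta$ in $\D$;
\item at every $(y,t)\in\tilde\D\setminus\D$ with $y\ge y_*$, the new values of $\sigma,u,B$ differ by at most $\delta$ from the old ones at $(y,\tau(y))$, and $\tilde A(y,t)\ge A(y,\tau(y))-\delta$.
\end{enumerate}
\end{proposition}

Both propositions are proved in the next section. The scheme is then as follows. We start from the trivial configuration $\beta=0$, $P=0$, $T_*=0$, whose edge is $\tau_0(y)=-y$. We choose $\eta_n\le\eta/2$ and $\delta_n>0$ with
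\begin{equation}\label{eq:choice}
\eta_n\to0\,,\qquad \sum_nc(\eta_n)=+\infty\,,\qquad \sum_n\delta_n\le\eta\,;
\end{equation}
the second condition is met by repeating each value of $\eta_n$ sufficiently many times. Then we apply Proposition \ref{prop:attach} with $\eta'=\eta_n$ and $\delta=\delta_n$, for $n=0,1,\dots$

\section{Interactions}\label{sec:int}

\subsection{Linear interactions with a layer}

Set $\sigma=1$ in \eqref{eq:RS} and use the coordinates $y$ and $\xi=(t+y)/2$. For a layer $\beta=\omega\in C_c^\infty((0,\Lambda))$ we obtain
\begin{equation}\label{eq:lin}
R_y=\omega'S\,,\qquad S_y+S_\xi=\omega'R\,.
\end{equation}
We take $0\le\xi\le W$, with $S=0$ at $\xi=0$ and $(R,S)=(f(\xi),0)$ for $y\le0$. The {\em transfer operator} of the layer is defined by $\T f=R(\Lambda,\cdot)$. By integrating \eqref{eq:lin} we find $R=f+\K R$, where
\[
(\K R)(y,\xi)=\int_{-\infty}^y\int_0^\xi\omega'(y')\,\omega'(y'-r)\,R(y'-r,\xi-r)\,dr\,dy'\,.
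\]
Let
\[
\Gamma(r)=\int_\R\omega'(y)\,\omega'(y-r)\,dy\,,\qquad \kappa=\Gamma(0)\,.
\]
By the Cauchy--Schwarz inequality, $\K$ has norm at most $\kappa W$ on bounded functions. Hence, for $\kappa W\le1/2$,
\begin{equation}\label{eq:series}
(\T f)(\xi)=f(\xi)+\int_0^\xi\Gamma(r)f(\xi-r)\,dr+\sum_{n\ge2}(\K^nf)(\Lambda,\xi)\,.
\end{equation}
The value $(\T f)(\xi)$ only depends on $f$ in $[0,\xi]$, and $(\T f)'=\T f'$ if $f$ is $C^1$ and $f(0)=0$. In physical time $\T f$ is the incident wave and $f$ is the transmitted one.

Our first lemma says that an increasing incident wave can be transmitted as a wave with a negative final value.

\begin{lemma}\label{lem:down}
Let $\omega\ne0$. There exist $N\in\mathbb N$, $W\in(0,1/2)$, $c>0$ and $f\in C^\infty([0,W])$ such that $f(0)=f'(0)=0$, $f''(0)>0$, $f$ is a negative constant near $W$, and
\[
(\T^Nf)'(\xi)\ge c\,\xi\qquad\hbox{for }0\le\xi\le W\,.
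\]
\end{lemma}

\begin{proof}
Let $(Iq)(\rho)=\int_0^\rho q$. The function
\[
f_0(\rho)=e^{-I}\Bigl(\frac{\rho^2}2\Bigr)=\sum_{n\ge0}\frac{(-1)^n\rho^{n+2}}{n!\,(n+2)!}=\rho\,J_2(2\sqrt\rho)
\]
oscillates, since so does the Bessel function $J_2$. Choose $w>0$ with $f_0(w)<0$ and $f_0'(w)=0$. We have $e^If_0'=\rho$. Let $q$ be a smooth function which equals $f_0'$ on $[0,w/2]$, vanishes near $w$, and is uniformly so close to $f_0'$ that
\[
\int_0^wq<0\,,\qquad e^Iq\ge\tfrac34\rho\quad\hbox{on }[0,w]\,.
\]
Notice that $|q(\rho)|\le C\rho$.

Now put $W=w/(N\kappa)$ and $\rho=N\kappa\xi$. Since $\Gamma(r)=\kappa+O(r)$, formula \eqref{eq:series} reads
\[
\T=\mathrm{Id}+\frac1NI+O(N^{-2})
\]
as an operator on $C([0,\rho])$, uniformly for $\rho\le w$. Therefore $\T^N=e^I+O(1/N)$ in the same sense, and $|(\T^Nq-e^Iq)(\rho)|\le C\rho/N$. For large $N$ we get $\T^Nq\ge\rho/2$, and we take $f=Iq$.
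\end{proof}

The second lemma says that a transmitted ramp can end higher than the incident wave.

\begin{lemma}\label{lem:up}
Fix $\chi\in C_c^\infty((0,1))$ with $\chi\ge0$ and $\int\chi^2=2$, and let
\[
\omega(y)=\mu\,\chi(y/\Lambda)\,(1+\sin y)\,,\qquad \mu=\Lambda^{-5/4}\,.
\]
Then $\int|\omega'|=O(\Lambda^{-1/4})$. For large $\Lambda$ and $f(\xi)=\xi$ we have $(\T f)(2\pi)=2\pi(1-g)$ with $0<g<1$.
\end{lemma}

\begin{proof}
We have $\omega'=\mu\chi(y/\Lambda)\cos y+O(\mu/\Lambda)$ on $(0,\Lambda)$. This gives the first claim and
\[
\Gamma(r)=\mu^2\Lambda\cos r+O(\mu^2)\qquad\hbox{for }0\le r\le2\pi\,.
\]
We evaluate the terms of \eqref{eq:series} at $\xi=2\pi$. The even function $G(r)=\int\omega(y)\omega(y-r)\,dy$ satisfies $G''=-\Gamma$. Hence
\[
\int_0^{2\pi}\Gamma(r)(2\pi-r)\,dr=G(0)-G(2\pi)=\frac12\int|\omega(y)-\omega(y-2\pi)|^2dy=O(\mu^2/\Lambda)\,.
\]
Next, with $b_r(y)=\omega'(y)\omega'(y-r)$, the term $n=2$ equals
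\[
\iint_{r,r'>0}(2\pi-r-r')_+\,Q(r,r')\,dr\,dr'\,,\qquad Q(r,r')=\iint_{y'<y-r}b_r(y)\,b_{r'}(y')\,dy\,dy'\,.
\]
The sum $Q(r,r')+Q(r',r)$ differs from $\Gamma(r)\Gamma(r')$ by the integral of $b_r(y)b_{r'}(y')$ over the band $-r'\le y-y'\le r$, which is $O(\mu^4\Lambda)$. The convolution of the cosine with itself on the half-line is $(\sin r+r\cos r)/2$. So the term $n=2$ is
\[
\frac{\mu^4\Lambda^2}{4}\int_0^{2\pi}(2\pi-r)(\sin r+r\cos r)\,dr+O(\mu^4\Lambda)=-\frac\pi2\mu^4\Lambda^2+O(\mu^4\Lambda)\,.
\]
The terms with $n\ge3$ add up to $O(\mu^6\Lambda^3)$. Altogether
\[
(\T f)(2\pi)=2\pi-\frac\pi2\Lambda^{-3}+O(\Lambda^{-7/2})\,.\qedhere
\]
\end{proof}

\subsection{Construction of the blocks}

We first transfer Lemma \ref{lem:up} to the nonlinear system.

\begin{lemma}\label{lem:amp}
For every $\eta\in(0,10^{-3}]$ there are $\varphi_0>0$ and $g\in(0,1)$ with the following property. Any $\eta$-block of width $\varphi\le\varphi_0$ can be prolonged, by adding one layer, to an $\eta$-block with the same data \eqref{eq:wall} and width at most $(1-g/2)\varphi$.
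\end{lemma}

\begin{proof}
Let $\eta_1=\eta/100$ and take $\omega$, $\Lambda$, $g$ from Lemma \ref{lem:up}, with $\int|\omega'|\le\eta_1$. The constants in the symbols $O$ below depend only on $\omega$ and $\gamma$. For a large number $X\ge3Y$ we set
\[
\ell=\frac{\varphi X}{4\pi}\,,\qquad \tilde Y=X+(\Lambda+4\pi)\ell\,,
\]
and add to $\beta$ the layer $\omega((y-X)/\ell)$. Then \eqref{eq:beta} still holds. We take $\varphi_0$ so small that $2(\tilde Y-X)/X\le\eta_1$.

\smallskip\noindent{\em Existence.} Up to $y=X$ the solution is a simple wave. By \eqref{eq:simple}, at $y=X$ we have $B=0$ and $0\le A\le M$, where $M=2/X$. Suppose that $|A|,|B|\le2M$ up to some $y\le\tilde Y$. By \eqref{eq:AB}, each of $A$, $B$ changes along its own characteristic by at most
\begin{equation}\label{eq:crude}
16M^2(\tilde Y-X)+4M\eta_1\le20\,\eta_1M\,.
\end{equation}
So the bound $2M$ is never attained, and the solution exists up to $\tilde Y$. Moreover $y|B|\le80\eta_1<\eta$.

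\smallskip\noindent{\em The width.} We use the variables $y'=(y-X)/\ell$ and $t'=(t+X)/\ell$. In these variables $A,B=O(\varphi)$. By \eqref{eq:sigma}, the quantities $\sigma-1$, $u$, $R$, $S$ and their first derivatives are $O(\varphi)$ as well; in particular \eqref{eq:block} holds if $\varphi_0$ is small.

The incoming characteristic carrying the value $\sigma$ reaches $y=X$ at a time that differs from $-\sigma X$ by a quantity bounded independently of $X$; that is, at $t'=4\pi(1-\sigma)/\varphi+o(1)$ as $X\to\infty$. For large $X$ the data at $y'=0$ are therefore
\[
S=0\,,\qquad R=\frac{m\varphi}{4\pi}\,t'_++O(\varphi^2)\,,
\]
and the edge is $t'=4\pi-y'+O(\varphi)$. Since $(\sigma-1)R_{t'}$ and $(\sigma-1)S_{t'}$ are $O(\varphi^2)$, the pair $(R,S)$ solves the linear system \eqref{eq:lin} up to $O(\varphi^2)$. We apply Gronwall's inequality in a characteristic triangle of the linear system, with vertex at $y'=\Lambda$ and at a distance $O(\varphi)$ below the edge. By Lemma \ref{lem:up} and the bound on the derivatives,
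\[
R=m(1-g)\varphi+O(\varphi^2)\qquad\hbox{on the edge, for } y'\ge\Lambda\,.
\]
The window has thickness $4\pi+O(\varphi)$. So an outgoing characteristic through a point of the window with $y'=\Lambda+4\pi$, followed backward, meets the front before the layer. Hence $S=0$ at $y=\tilde Y$, and there the edge carries
\[
\sigma=1-(1-g)\varphi+O(\varphi^2)\ge1-(1-g/2)\varphi\,.
\]

\noindent{\em The sign of $A$.} On the incoming characteristics where $A\ge1/(2X)$ at $y=X$, we have $A>0$ up to $\tilde Y$ by \eqref{eq:crude}. On the other ones, \eqref{eq:simple} gives $A_Y<1/X$. Since $A_Y$ is continuous and positive behind the front, their delay in the variable $t'$ tends to zero as $X\to\infty$. We apply Lemma \ref{lem:front} in the variables $(y',t')$, where $L$ and $H$ do not depend on $X$. For large $X$ it gives both $A>0$ on these characteristics and \eqref{eq:harnack} near the front. Thus the solution is a compression at $y=\tilde Y$.
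\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:block}]
Choose $\omega\in C_c^\infty((0,1))$ with $\omega\ge0$ and $0<\int|\omega'|\le\eta$. Let $N$, $W$, $f$ be given by Lemma \ref{lem:down}, and set
\[
\beta(y)=\sum_{j=1}^N\omega(y-6^j)\,,\qquad Y=6^N+3\,,\qquad P(t)=\alpha f(t/2)\quad\hbox{for }0\le t\le2W\,,
\]
with $\alpha>0$ small. Then \eqref{eq:beta} holds.

Consider first the linear problem with data $R=S=f/2$ at $y=0$. In the window, $S$ vanishes at a distance larger than $W$ past the line $y=0$ or past a layer, until the next layer is reached. Hence the layers act one after the other, and $R=\frac12\T^Nf$ at $y=Y$. This linear solution has Lipschitz continuous first derivatives.

By \eqref{eq:AB}, for small $\alpha$ the nonlinear solution exists up to $Y$, with $A,B=O(\alpha)$. In particular \eqref{eq:block} holds. The characteristics lie within $O(\alpha)$ of those of the linear problem, and the quadratic terms in \eqref{eq:AB} are $O(\alpha^2)$. Therefore $A/\alpha$ and $B/\alpha$ converge uniformly, as $\alpha\to0$, to their linear counterparts. As in the previous proof, $S=0$ at $y=2$ and at $y=Y$.

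For $0\le y\le2$ we have $D_-A=(\nu B-A)A$. Since $f''(0)>0$, at $y=2$ the function $A$ is comparable to $\alpha\zeta$ for small delays $\zeta$. So Lemma \ref{lem:front} applies on $[2,Y]$, with constants independent of $\alpha$. It gives $A>0$ and \eqref{eq:harnack} at $y=Y$ in a fixed neighborhood of the front. In the rest of the window $A>0$ for small $\alpha$, by Lemma \ref{lem:down} and the uniform convergence.

We have obtained an $\eta$-block of width $O(\alpha)$. We fix $\alpha$ so small that this width is at most $\varphi_0$. As $f(W)<0$, the final value is larger than $1$, and we call it $1+c(\eta)$. Now we apply Lemma \ref{lem:amp} repeatedly. The final value does not change and the width tends to zero.
\end{proof}

\subsection{Interaction of a block with the earlier waves}

\begin{proof}[Proof of Proposition \ref{prop:attach}]
We may assume $\delta$ to be much smaller than the gap in the strict inequality \eqref{eq:conf}. Prolong $P$ by its constant value $h_*$ up to $T_*+\theta$. By (F2), for small $\theta>0$ the solution exists up to $y=3$ in the larger domain. Its edge $\tau_\theta$ satisfies $\tau<\tau_\theta<\tau+\delta/2$. Between the two edges, $\sigma,u,A,B$ differ by less than $\delta/2$ from their values on $\tau$.

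Since $P$ is constant near $T_*$, there is $y_1\in(0,\delta)$ such that $\beta=0$ on $[0,y_1]$ and the solution equals $(h_*,0)$ in a characteristic triangle with base on $y=0$, which contains both edges for $y\le y_1$. Let $A_\theta(y)$, $B_\theta(y)$ be the values on $\tau_\theta$; then $A_\theta(y_1)=0$.

Take an $\eta'$-block from Proposition \ref{prop:block}, of small width $\varphi$, with coefficient $\hat\beta$ supported in $(0,Y)$. Then take $d>0$ small, depending on the block, and set
\[
y_*=dY<y_1/3\,,\qquad \tilde\beta(y)=\beta(y)+\hat\beta(y/d)\,.
\]
Condition \eqref{eq:beta} and item {\em (a)} hold.

\smallskip\noindent{\em Step 1: the earlier waves.} We solve the problem with coefficient $\tilde\beta$ and the data for $t\le T_*+\theta$. The domain of dependence of a point with $y\le y_*$ has size $O(d)$. At $y=0$ we have $A=B$; let $M$ be their value at a point of the base of this domain. Let $n(y)$ be the maximum of $|A-M|$ and $|B-M|$ on its section at $y$. By \eqref{eq:AB} and the uniform continuity of $P'$,
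\[
n(y)\le o(1)+\int_0^y\Bigl(2|\tilde\beta'|\,n+4(|M|+n)^2\Bigr)\,dy'\qquad\hbox{as } d\to0\,.
\]
The integral of $|\tilde\beta'|$ over $(0,y_*)$ does not depend on $d$. So Gronwall's inequality gives $n=o(1)$ uniformly. By \eqref{eq:sigma}, $\sigma$ and $u$ change by $O(d)$ across $(0,y_*)$. By (F2), the solution exists up to $y=3$, and $\sigma,u,A,B$ and the edge converge uniformly to the unperturbed ones as $d\to0$. In the triangle above the solution still equals $(h_*,0)$.

\smallskip\noindent{\em Step 2: the block.} For $t\ge T_*+\theta$ we prolong $P$ by the data of the block, rescaled as in \eqref{eq:scale} with $t_*=T_*+\theta$. Item {\em (b)} follows. This adds a strip behind the edge of Step 1. For $y\le y_*$ the solution in the strip is the rescaled block, because the state just ahead of the strip is $(h_*,0)$. As $\sigma_*\ge1$, there we have
\[
1-\sigma\le\eta'\,,\qquad |u|\le\eta'\,,\qquad y|B|\le\eta'\,.
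\]
For $y_*\le y\le y_1$ the solution in the strip is a simple wave of amplitude $O(\varphi)$, with $B=0$ and $A\ge0$. At $y=y_1$ we have $0\le A\le2/y_1$ by \eqref{eq:simple}. For $y\le y_1$ the thickness of the strip is $O(\varphi)+o(1)$ as $d\to0$.

\smallskip\noindent{\em Step 3: the strip for $y\ge y_1$.} Consider on $[y_1,3]$ the equation
\begin{equation}\label{eq:ode}
Z'=-Z^2+(\nu B_\theta-\beta')Z+\beta'B_\theta\,.
\end{equation}
The function $A_\theta$ solves it and vanishes at $y_1$. Every solution with $0\le Z(y_1)\le2/y_1$ stays above $A_\theta$, and is bounded from above, as we see by dropping $-Z^2$. Let $L-1$ be a bound for all these solutions and for $|B_\theta|$. It depends neither on the block nor on $d$.

In the rest of the proof, $o(1)$ refers to choosing first $\varphi$ and then $d$ small. As long as $|A|,|B|\le L$ in the strip, its thickness is $o(1)$ by \eqref{eq:sigma}. So $\sigma$ and $u$ are within $o(1)$ of their values on $\tau_\theta$. The outgoing characteristics cross the strip within a distance $o(1)$; hence $B=B_\theta(y)+o(1)$ by \eqref{eq:AB} and Step 1. Along each incoming characteristic, $A$ then solves \eqref{eq:ode} up to $o(1)$, and so stays within $o(1)$ of one of the solutions above. Thus the bound $L$ is never attained. The solution exists up to $y=3$, and $A\ge A_\theta-o(1)$ in the strip.

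This proves {\em (c)} and {\em (d)}. Together with Step 2, they give \eqref{eq:conf}.
\end{proof}

\section{The convergence of the scheme}\label{sec:conv}

\subsection{The limit up to the edge}

Let $\beta_n$, $T_n$, $\tau_n$, $\D_n$ refer to the $n$-th configuration of Section \ref{sec:app}. By Proposition \ref{prop:attach} and \eqref{eq:choice}, $\beta_n$ converges uniformly to a continuous function $\beta$. It is smooth for $y>0$, vanishes at $y=0$ and for $y\ge1$, and satisfies \eqref{eq:beta}. The edges increase uniformly to a continuous function $\tau$, with
\[
-y<\tau(y)\le-y+\eta\,,\qquad \tau(0)=T_\infty\doteq\lim T_n\,.
\]
On each $\D_k$ the functions $\sigma,u,A,B$ converge uniformly, and then so do all first derivatives of $h$ and $u$. We obtain a $C^1$ solution of \eqref{eq:side} on the union of the $\D_k$. It satisfies
\begin{equation}\label{eq:limit}
1-\sigma\le\eta\,,\qquad |u|\le\eta\,,\qquad y|B|\le\eta\,.
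\end{equation}
It vanishes for $t\le-y$, and $u=0$ at $y=0$. By {\em (b)} and \eqref{eq:choice},
\begin{equation}\label{eq:vacuum}
\sigma(0,t)\to+\infty\qquad\hbox{as } t\to T_\infty-\,.
\end{equation}

Fix $y_0>0$. By {\em (c)} and {\em (d)}, on $\D_n\cap\{y\ge y_0/2\}$ the functions $\sigma,u,B$ are bounded and $A$ is bounded from below, uniformly in $n$. There \eqref{eq:AB} gives $D_-A\le-A^2/2+C$, so that $A$ is also bounded from above for $y\ge y_0$. Hence, for $y\ge y_0$, the limit is Lipschitz continuous up to $\tau$. For $2\le y\le3$ the bound on $|A|$ is independent of $\eta$, since $\beta=0$, $|B|\le\eta$ and $A\ge-\eta$ for $y\ge1$.

Again by {\em (d)}, the traces of $\sigma,u,B$ on $\tau_n$ converge locally uniformly in $(0,3]$. So $\tau$ is an incoming characteristic. The traces of $\sigma$ and $u$ on it are $C^1$ and satisfy the relations in \eqref{eq:sigma} that involve $D_-$, with $y|B|\le\eta$.

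\subsection{Control of the solution behind the edge}

We now take $t=-2$ as initial time. Let $y^\flat\in(2,2+\eta]$ be defined by $\tau(y^\flat)=-2$. On the line $t=-2$ we continue $(h,u)$ by a constant for $y\ge y^\flat$. It remains to solve the problem forward in time in
\[
\mathcal E=\bigl\{(y,t):\ -2\le t<T_\infty,\ y\ge\tau^{-1}(t)\bigr\}\,.
\]

\begin{proposition}\label{prop:out}
The solution has a locally Lipschitz continuation to $\mathcal E$. There $y|A|,\,y|B|\le5\eta$, and $1-\sigma$, $|u|$ are at most $C\eta$, for an absolute constant $C$.
\end{proposition}

\begin{proof}
To the right of the outgoing characteristic issued from $(y^\flat,-2)$ the solution is constant. Between this line and the edge we have a Goursat problem with $C^1$ data. It has a local $C^1$ solution, which continues as long as $A$, $B$, $\log\sigma$ stay bounded \cite{LY}. Assume that $y|A|,\,y|B|\le10\eta$ in $\mathcal E$ up to some time. Then the right-hand sides of \eqref{eq:AB} are bounded by
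\begin{equation}\label{eq:rhs}
\frac{400\,\eta^2}{y^2}+\frac{20\,\eta\,|\beta'|}{y}\,.
\end{equation}

Consider the outgoing characteristic issued from the point $(y_0,\tau(y_0))$, where $\sigma=\sigma_0$. Along the edge $|D_-\log\sigma|\le2\eta/y$, so that
\[
T_\infty-\tau(y_0)=\int_0^{y_0}\sigma\,dy\le\frac{\sigma_0y_0}{1-2\eta}\,.
\]
Along the outgoing characteristic $|D_+\log\sigma|\le20\eta/y$. To reach $y=3y_0$ it would need a time at least $2\cdot3^{-20\eta}\sigma_0y_0$, which exceeds $T_\infty-\tau(y_0)$. So $y\le3y_0$ on it. By \eqref{eq:limit}, \eqref{eq:rhs} and \eqref{eq:beta},
\[
y|B|\le3\bigl(\eta+400\eta^2+20\eta^2\bigr)\le5\eta\,.
\]
An incoming characteristic, followed backward in time, stays in $\mathcal E$ and reaches the constant region, where $A=0$. We split $(y,+\infty)$ into the intervals $(3^jy,3^{j+1}y)$ and use \eqref{eq:rhs}, \eqref{eq:beta} to get
\[
y|A|\le400\eta^2+30\eta^2\le5\eta\,.
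\]
Hence the assumed bound is never attained.

Along the outgoing characteristics $\log\sigma$ changes by at most $20\eta\log3$. By \eqref{eq:sigma} we have $|D_+u|=2me^{2\beta}\sigma^{1-m}|A|\le C\eta/y$. With \eqref{eq:limit}, this gives the bounds on $1-\sigma$ and $u$. Finally, for $t\le T'<T_\infty$ the variable $y$ is bounded away from zero in $\mathcal E$, so that $A$, $B$, $\log\sigma$ are bounded. The solution thus continues up to $T_\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and a comparison}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have defined $(h,u)$ for $y\ge0$ and $-2\le t<T_\infty$. For $T'<T_\infty$, the part of $\{t\le T'\}$ close to $y=0$ lies in some $\D_k$. So, by the two previous subsections, $h$ and $u$ are Lipschitz continuous for $t\le T'$, and $\sigma$ stays in a compact subset of $(0,+\infty)$.

We return to the variable $x$ and extend $\beta$, $p$ as even functions and $u$ as an odd one. Since $u(0,t)=0$, the extension is Lipschitz continuous for $t\le T'$. We define $z_o$ from $\beta$ and put $v=\gamma e^{4\beta}p^{-1/\gamma}$. The first two equations hold almost everywhere and $z_t=0$. The energy is conserved because $E_t=-pv_t$. Hence we have a continuous entropic solution satisfying {\em (i)}.

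Item {\em (ii)} follows from \eqref{eq:limit} and Proposition \ref{prop:out}, if $\eta$ is small enough. Item {\em (iii)} is \eqref{eq:vacuum}. At $t=-2$ the pair $(h,u)$ vanishes for $y\le2$ and is constant for $y\ge y^\flat$. In between, on an interval of length at most $\eta$, its Lipschitz constant is bounded independently of $\eta$. Since also $0\le\beta\le\eta$, we get \eqref{eq:small} for small $\eta$.

A translation in $t$ and a dilation of $(t,x)$ map $[-2,T_\infty)$ onto the prescribed interval $[0,T)$, without affecting these properties. Item {\em (iv)} is proved in the Appendix.
\end{proof}

We now compare this result with those quoted in the Introduction. For \eqref{eq:phase} with a single interface, \cite[Theorem 2.1]{ABCD} gives a global solution valued in a compact subset of $\Omega$ whenever
\[
\tv(\log p_o)+\frac{\tv(u_o)}{\min a(\lambda_o)}\le\frac29\log(2+\sqrt3)\,,
\]
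whatever the strength of the interface. Our data satisfy this inequality for small $\eps$, and their vapor fraction is continuous and almost constant. So neither in that theorem nor in \cite{AC} can the assumption on $\lambda_o$ be replaced by the smallness of its oscillation.

For \eqref{eq:euler}, Theorem \ref{thm:main} shows that the lower bounds on the density of \cite{CPZ,Chen1,Chen2} do not extend to continuous entropy of infinite variation. We can also stop the scheme at the $n$-th configuration and apply Proposition \ref{prop:out} to it. This gives a Lipschitz solution with smooth entropy, of finite total variation, whose density becomes as small as we like if $n$ is large. Its data satisfy \eqref{eq:small}, and both the time needed and the Lipschitz constants of $u_o$, $p_o$ are bounded independently of $n$. Hence no lower bound on the density can depend only on these quantities and on the oscillation of the data.

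At last, in a Riemann problem for \eqref{eq:euler} a vacuum requires a jump in the velocity comparable to the sound speed, and for \eqref{eq:phase} no finite jump is sufficient. In Theorem \ref{thm:main} the velocity is arbitrarily small at all times. Whether a vacuum can form in finite time from $BV$ data, through infinitely many interactions of shocks, is not answered by our construction.

\appendix
\section{Uniqueness}

We prove item {\em (iv)} of Theorem \ref{thm:main} by the relative entropy method of Dafermos and DiPerna \cite{Daf,DiP}. We give the computation because $z_o$ is not Lipschitz continuous.

Let $\hat U$ be the solution constructed above and let $U$ be an entropic solution with the same data and $p\le M$. We work in a strip $t\le T'<T$. For \eqref{eq:euler} we regard $E$ as a function of $(v,s)$. It is convex, with positive definite Hessian, and $E_v=-p$, $E_s=E>0$. Define
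\begin{align*}
\mathcal H&=\tfrac12(u-\hat u)^2+E-\hat E+\hat p\,(v-\hat v)-\hat E\,(s-\hat s)\,,\\
\Pi&=p-\hat p-p_v(\hat v,\hat s)(v-\hat v)-p_s(\hat v,\hat s)(s-\hat s)\,.
\end{align*}
For \eqref{eq:phase} we have $\lambda=\hat\lambda=\lambda_o$, and we omit the terms containing $s-\hat s$.

The functions $\hat u$ and $\hat p$ are Lipschitz continuous. The function $\hat E$ is continuous, and Lipschitz continuous in $t$; this is enough to multiply the inequality $s_t\ge0$ by it. From the equations and \eqref{eq:entropy}, together with $\hat p_t=p_v\hat u_x$ and $\hat E_t=-\hat p\,\hat u_x=-p_s\hat u_x$, we obtain
\begin{equation}\label{eq:rel}
\mathcal H_t+\bigl((p-\hat p)(u-\hat u)\bigr)_x\le-\hat u_x\,\Pi\,.
\end{equation}
Let $r=|v-\hat v|+|z-\hat z|$. Since $\hat U$ ranges in a compact set, convexity gives
\[
\mathcal H\ge\tfrac12(u-\hat u)^2+c\min\{r,r^2\}
\]
for some $c>0$. Since $0<p\le M$, we also have $(p-\hat p)^2+|\Pi|\le C\min\{r,r^2\}$. So both the flux and the right-hand side of \eqref{eq:rel} are bounded by $C\mathcal H$. We integrate \eqref{eq:rel} over the trapezoids $\{|x|\le X-Ct\}$, where $\mathcal H=0$ at $t=0$. Gronwall's inequality gives $\mathcal H=0$, that is, $U=\hat U$. \qed

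\end{document}
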